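\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Defining differential equations of bounded order for automorphic forms in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Opanasenko and Ferapontov conjectured that a modular form in several variables is the generic solution of an invariant involutive PDE system of finite type, given by algebraic relations among differential invariants. We prove this for scalar automorphic forms with nonzero weights, on every bounded symmetric domain and for every irreducible lattice. The order of the system is bounded by an absolute constant. Order five always suffices, and order four suffices if no factor of the domain is a ball of dimension at least two. The latter bound is sharp.

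The algebraic variety defined by the system is birational to the quotient of the domain by the stabiliser of the form. In one variable, this identifies the curve attached to the fourth-order equation of a modular form and shows that it need not be rational.
\end{abstract}

\section{Introduction}

Let $D=D_1\times\dots\times D_d\subset\CC^n$ be a bounded symmetric domain in its Harish-Chandra realisation, with irreducible factors $D_i$. Let $G=G_1\times\dots\times G_d$ be the complex adjoint group acting on its compact dual $M\supset\CC^n$, and let $G_{\mathbb R}=\Aut(D)^\circ\subset G$. Given nonzero integers $k_1,\dots,k_d$, put
\[
(u|g)(z)=u(gz)\prod_{i=1}^d\det\left(\frac{\partial (g_iz_i)}{\partial z_i}\right)^{k_i},\qquad g\in G.
\]
By an \emph{automorphic form} we mean a meromorphic function $f\not\equiv0$ on $D$ such that $f|\gamma=f$ for all $\gamma$ in an irreducible lattice $\Gamma\subset G_{\mathbb R}$. The lattice may be cocompact or non-arithmetic. Scalar Hilbert, Picard, Siegel, Hermitian and orthogonal modular forms with nonzero rational weights and multipliers of finite order fit this definition after being raised to a power. This does not affect the order of their differential equations.

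For $n=1$, Opanasenko and Ferapontov~\cite{OF} wrote the third- and fourth-order ODEs of a modular form as algebraic relations between differential invariants of $\mathrm{SL}(2)$ and $\mathrm{GL}(2)$. They showed that these groups have open orbits on the solution spaces, and gave analogous systems for Jacobi forms. In \cite[Section~4]{OF} they conjectured the corresponding statement in several variables. Namely, $f$ should solve an invariant involutive system of finite type,
\[
F_a(I_1,\dots,I_m)=0,
\]
with polynomials $F_a$ and differential invariants $I_j$, and should have an open orbit and a discrete stabiliser in the solution space. No bound on the order was proposed.

We prove this conjecture for all automorphic forms in the above sense (Theorem~\ref{main}). The system has order \emph{four} if no $D_i$ is a ball of dimension at least two, and order at most \emph{five} in general, whatever the dimension, lattice and weight. No genericity assumption is made on $f$. The closest earlier results are the following.

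\medskip

\noindent{\bf Particular forms.} Zudilin~\cite{Zudilin} constructed differential systems for theta constants. Pellarin~\cite{Pellarin}, following Resnikoff, studied the differential field generated by one Hilbert modular form over a real quadratic field. Ferapontov and Odesskii~\cite{FO} showed that the generic solution of a fourth-order involutive system, which arises from integrable Lagrangians, is a modular form on a ball.

\medskip

\noindent{\bf Transcendence degree.} A transcendence basis of the field of modular functions, together with its derivatives of order at most two, generates a field of transcendence degree $\dim G$. This is due to Bertrand and Zudilin~\cite{BZ} for Siegel modular varieties, and to Mok, Pila and Tsimerman \cite[Theorem~1.2]{MPT} for all Shimura varieties. These results start from $n$ independent functions. For a single form, counting one new independent derivative at each order gives only a bound that grows with $\dim G$. Corollary~\ref{trdeg} replaces that bound by a constant.

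\medskip

\noindent{\bf Ax--Schanuel theorems.} Our global tool, Lemma~\ref{AS}, is a generic-point form of the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Theorem~A]{BCFN}. We include a proof, which combines their method with the normal monodromy argument of Andr\'e and Deligne~\cite{Andre}. The new step is to deduce from it that the low-order jets of every automorphic form are stable in the sense of geometric invariant theory. Describing a function by the relations among its invariants goes back to Cartan, see~\cite{Olver}.

\medskip

Section~\ref{sec:inv} introduces the invariants and states the main theorem. It is proved in Sections~\ref{sec:frames}--\ref{sec:system} and illustrated in Section~\ref{sec:ex}. Section~\ref{sec:one} answers the question raised in~\cite{OF} about the rationality of the curve attached to the fourth-order ODE.

\section{Differential equations for automorphic forms}

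Throughout this section $n\geq2$. The symbol $\mathcal G$ denotes either $G$ or $G\times\CC^*$, where $\CC^*$ rescales $u$. These two groups play the roles of $\mathrm{SL}(2)$ and $\mathrm{GL}(2)$.

\subsection{Differential invariants}\label{sec:inv}

We use the standard grading $\fg=\fm\oplus\fl\oplus\fn$, where $\fm=\bigoplus\fm_i=\CC^n$ acts by translations. The subalgebras $\fm$ and $\fn$ are abelian, and are dual under the Killing form $\langle\cdot,\cdot\rangle$. Each is its own centraliser. The Levi subgroup $L$ with Lie algebra $\fl$ acts linearly and faithfully on $\fm$. Each $\fm_i$ is irreducible and consists of $\operatorname{rank}D_i+1$ orbits of $L$, and the same holds for its dual~\cite{RRS}. The irreducible domains of rank one are the balls. For $y\in M$, let $\fp_y$ be the isotropy algebra and $\fn_y=\fp_y^\perp$. At the origin $o$ these are $\fl\oplus\fn$ and $\fn$.

To a nonvanishing function $u$ we attach a $\fg$-valued function $\xi_u$ by
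\begin{equation}\label{xi}
\langle X,\xi_u\rangle=\frac{\mathrm d}{\mathrm d\epsilon}\Big|_{\epsilon=0}\log\big(u|\mathrm e^{\epsilon X}\big),\qquad X\in\fg.
\end{equation}
It follows that $\xi_{u|g}(z)=\Ad(g^{-1})\,\xi_u(gz)$. Let $\zeta$ be the central element of $\fl$ acting on $\fm_i$ as $k_i/2$, and regard gradients as elements of $\fn=\fm^*$. Evaluating \eqref{xi} on $\fm$, $\fl$ and $\fn$ gives $\xi_u(o)=\zeta+\nabla\log u(o)$. Hence
\begin{equation}\label{xit}
\xi_u(t)=\mathrm e^{\ad t}\big(\zeta+\nabla\log u(t)\big),\qquad t\in\fm.
\end{equation}

Write $u(t)=u_0\exp(\varphi_1(t)+\varphi_2(t)+\dots)$, with $\varphi_j$ homogeneous of degree $j$. Call $u$ \emph{normalised} if $\varphi_1=0$. Since $\ad\zeta$ is invertible on $\fn$, there is exactly one $b\in\fn$ for which $u|\mathrm e^b$ is normalised. Thus $G$ moves any jet with nonzero value to a normalised jet at $o$, which is unique up to $L$. For normalised $u$ put
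\[
At=\nabla\varphi_2(t),\qquad B(t)=\nabla\varphi_3(t).
\]
The linear map $A\colon\fm\to\fn$ generalises the Rankin--Cohen bracket $[u,u]_2$. By \eqref{xit}, the homogeneous expansion $\xi_u=\zeta+\xi_1+\xi_2+\dots$ begins with
\begin{equation}\label{xi12}
\xi_1(t)=[t,\zeta]+At,\qquad \xi_2(t)=[t,At]+B(t).
\end{equation}

The \emph{differential invariants} of $G$ of order at most $q$ are the $L$-invariant regular functions on the affine variety
\[
\{(u_0,\varphi_2,\dots,\varphi_q):\ u_0\neq0,\ \det A\neq0\}.
\]
Those of $G\times\CC^*$ are the ones independent of $u_0$. They are rational functions of $u$ and its derivatives. They form a finitely generated algebra because $L$ is reductive. We fix a list $I^{(q)}$ of generators and write $I^{(q)}[u]$ for its value on $u$.

Call a $q$-jet with nonzero value \emph{stable} if $\det A\ne0$, and $(\varphi_2,\dots,\varphi_q)$ has a finite stabiliser in $L$ and a closed orbit in $\{\det A\neq0\}$. We use two facts from~\cite{MFK}. First, by the Hilbert--Mumford criterion, stability means that no nontrivial one-parameter subgroup of $L$ takes $(\varphi_2,\dots,\varphi_q)$ to a limit with $\det A\neq0$. In particular, a jet is stable if one of its truncations is. Second, the fibre of $I^{(q)}$ through a stable jet is a single $\mathcal G$-orbit, of dimension $\dim\mathcal G$.

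A system of order $q$ is \emph{involutive of finite type} if it is a submanifold of the space of $q$-jets with two properties. On it, all derivatives of order $q$ are locally functions of the $(q-1)$-jet, and each of its points is the jet of a solution. Equations of lower order are allowed.

\begin{theor}\label{main}
Let $f$ be an automorphic form. Put $r=3$ if no $D_i$ is a ball of dimension at least two, and $r=4$ otherwise. Let $I=I^{(r+1)}=(I_1,\dots,I_m)$, and let $C\subset\CC^m$ be the Zariski closure of the image of $I[f]$.
\begin{itemize}
\item[(i)] The automorphic functions $I^{(r)}[f]$ include $n$ algebraically independent ones, and $\dim C=n$.
\item[(ii)] There is a dense Zariski open set $C^\circ\subset C$ such that the $\mathcal G$-invariant system
\begin{equation}\label{Sigma}
(I_1[u],\dots,I_m[u])\in C^\circ
\end{equation}
of order $r+1$ is involutive of finite type. It is satisfied by $f$ on a dense open subset of $D$, and every local solution is a germ of a $\mathcal G$-translate of $f$.
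\item[(iii)] Let $\Gamma_f$ be the set of $g\in G$ such that $f|g=f$ on some nonempty open subset of $D\cap g^{-1}D$, up to a constant factor if $\mathcal G=G\times\CC^*$. Then $\Gamma_f$ is a discrete subgroup of $\Aut(D)$ containing $\Gamma$ with finite index, and $I[f]\colon\Gamma_f\backslash D\dashrightarrow C$ is birational.
\end{itemize}
\end{theor}

Thus \eqref{Sigma} consists of the polynomial equations of $C$, together with an inequation that removes the singular solutions.

\subsection{Algebraic frames}\label{sec:frames}

Passing to a subgroup of finite index, we assume that $\Gamma$ is torsion-free. We need the following facts.
\begin{itemize}
\item[(F1)] Subgroups of finite index in $\Gamma$ are Zariski dense in $G$, and $\Gamma$ projects injectively to each $G_i$ \cite[Chapter~V]{Rag}.
\item[(F2)] The quotient $S=\Gamma\backslash D$ is Zariski open in a normal projective variety, with complement of codimension at least two. Hence every meromorphic function on $S$ is rational.
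\end{itemize}
The compactification in (F2) is due to Kodaira for compact $S$, to Baily and Borel~\cite{BB} for arithmetic $\Gamma$, and to Mok~\cite{Mok} for ball quotients. By Margulis' arithmeticity theorem~\cite{Margulis} there are no other cases. The word \emph{generic} refers to the Zariski topology of $S$.

Let $K=\CC(S)$. A \emph{cover} is a smooth irreducible variety $S'$ with an \'etale morphism to $S$. We shrink covers and pass to further covers freely, so any finitely many elements of the algebraic closure $\overline K$ can be viewed as regular functions on $S'$. On the universal covering of $S'$ there is a map $z\colon\widetilde{S'}\to D$. It is equivariant for the monodromy $\mu\colon\pi_1(S')\to\Gamma$, whose image has finite index.

A \emph{frame} is a holomorphic map $g\colon\widetilde{S'}\to G$ with the following properties:
\begin{itemize}
\item $g(\gamma x)=\mu(\gamma)g(x)$ for $\gamma\in\pi_1(S')$, and $g(x)o=z(x)$;
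\item the germ of $f|g(x)$ at $o$ is normalised;
\item the Taylor coefficients of this germ, and the form $\alpha=g^{-1}\mathrm dg$, are algebraic on $S'$.
\end{itemize}
If $g$ is a frame, so is $gl$ for any $l\in L(\overline K)$.

\begin{lemma}
Frames exist.
\end{lemma}

\begin{proof}
We have $\xi_f(\gamma z)=\Ad(\gamma)\xi_f(z)$. By (F1), the span of the values of $\xi_f$ is an ideal. It contains a conjugate of $\zeta$, so it equals $\fg$. Differentiating $\xi_f$ repeatedly along rational vector fields on $S$, we obtain equivariant meromorphic maps $e_a\colon D\dashrightarrow\fg$ that form a basis of $\fg$ at a generic point.

By (F2), the Lie algebra of all equivariant meromorphic maps $D\dashrightarrow\fg$ is $\bigoplus Ke_a$. It becomes isomorphic to $\fg$ over the field of meromorphic functions on $D$, hence already over a finite extension $K'$ of $K$. Such an isomorphism is an equivariant map $\rho\colon\widetilde{S'}\to\Aut\fg$, where $\CC(S')=K'$. After multiplication by a constant on the right, $\rho$ takes values in $G=(\Aut\fg)^\circ$.

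The columns of $\rho$ are $K'$-linear combinations of the $e_a$. Therefore $\rho^{-1}\mathrm d\rho$, the point $\rho^{-1}z$, and the jets of $f|\rho$ at this point are single-valued and meromorphic on the normalisation of $S$ in $K'$. They are algebraic by (F2), applied to symmetric functions of their values on the sheets. Choose $g_1\in G(\overline K)$ that takes $o$ to $\rho^{-1}z$ and normalises the germ. Then $\rho g_1$ is a frame.
\end{proof}

\begin{lemma}\label{AS}
Let $g$ be a frame, $Y$ a smooth projective $G$-variety, $\phi\colon S'\to Y$ a morphism, and $\psi=g\phi$. At a generic point, either $\mathrm d\psi$ is injective, or its image contains the tangent space to the $G$-orbit of $\psi$.
\end{lemma}

\begin{proof}
Suppose that $\mathrm d\psi$ is nowhere injective. On $\mathcal P=G\times S'$, with coordinates $(p,x)$, consider the multivalued function $c=p\,g(x)^{-1}$. Both
\[
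\Psi=c\,\psi(x)=p\,\phi(x)\quad\text{and}\quad\omega=\mathrm dc\,c^{-1}=\mathrm dp\,p^{-1}-\Ad(p)\alpha
\]
are algebraic. On a Zariski open set, $\mathcal K=\ker\omega\cap\ker\mathrm d\Psi$ is an algebraic distribution of positive rank, and it projects injectively to $TS'$.

Let $F$ be the field of rational first integrals of $\mathcal K$. It is algebraically closed in $\CC(\mathcal P)$. Hence it is the function field of the base of a smooth morphism with connected fibres, defined on a Zariski open set $\mathcal P^\circ$. We may take this morphism to be a topological fibre bundle~\cite{Verdier}. Let $V$ be a general fibre. Then $\mathcal K$ is tangent to $V$, and $\Psi$ is constant on $V$.

We first show that $\Lambda=\mu(\pi_1V)$ is Zariski dense. It is normal in $\mu(\pi_1\mathcal P^\circ)=\mu(\pi_1S')$. If it were trivial, $z$ would be a bounded holomorphic map on the quasi-projective variety $V$, hence constant. This is impossible because $\mathcal K\subset TV$. By (F1), the Zariski closure of $\Lambda$ is normal in $G$ and projects nontrivially to every $G_i$. So it equals $G$.

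Next, the subspace $\fh=\omega(TV)$ defines a rational map from $\mathcal P$ to a Grassmannian of $\fg$. The local flow of a vector field in $\mathcal K$ preserves $c$ and every fibre $V$, so it preserves $\fh$. The coordinates of $\fh$ therefore lie in $F$, and $\fh$ is constant on $V$. The equation $\mathrm d\omega=\frac12[\omega,\omega]$ now shows that $\fh$ is a subalgebra.

Let $H$ be the connected Lie subgroup with Lie algebra $\fh$. The values of $c$ continued along $V$ lie in one coset $Hc_0$. A loop $\gamma$ replaces $c$ by $c\mu(\gamma)^{-1}$, so $c_0\Lambda c_0^{-1}\subset H$. Thus $H$ is Zariski dense, and $\fh$ is an ideal. Then $H$ is a product of some of the $G_i$, and so $H=G$.

Hence for each $X\in\fg$ there is a vector $v\in TV$ with $\omega(v)=X$. The equation $\mathrm d\Psi(v)=0$ reads $X\cdot\Psi+c_*\mathrm d\psi(v)=0$, which proves the lemma.
\end{proof}

Take $Y=M$, and let $\phi$ be a constant point $y$. Since $\dim M=n$, the form $\alpha$ maps a generic tangent space of $S'$ onto $\fg/\fp_y$. Consequently, for holomorphic $\eta$,
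\begin{equation}\label{conormal}
\eta\colon S'\to\fn_y,\quad\langle\alpha,\eta\rangle\equiv0\qquad\Longrightarrow\qquad\eta\equiv0.
\end{equation}

\subsection{Stability of jets}

\begin{prop}\label{Bertini}
At a generic point, the normalised jet of $f$ has the following properties for every nonzero $t\in\fm$:
\begin{itemize}
\item[(a)] $[t,At]\neq0$;
\item[(b)] if $[t,[t,At]]=0$, then $B(t)\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
In a frame, the failure of either statement defines a closed subvariety of $S'\times\mathbb P\fm$. Suppose that it dominates $S'$. Then the statement fails identically for some nonzero $t\in\fm(\overline K)$. As $L$ has finitely many orbits on $\fm$, we can change the frame by an element of $L(\overline K)$ so that $t$ is constant. Differentiating $\log(f|g(x))$ in $x$ and using \eqref{xi}, we obtain
\begin{equation}\label{var}
\mathrm d\big(\varphi_j(t)\big)=\langle\alpha,\xi_j(t)\rangle .
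\end{equation}

Include $t$ in an $\mathfrak{sl}_2$-triple $(t^+,h,t)$ with $t^+\in\fn$, $h\in\fl$ and $[h,t]=-2t$. We have $[t^+,\fn]=0$ and $(\ad t)^3=0$. Hence $\fn=\fn^0\oplus\fn^1\oplus\fn^2$, where $\fn^j$ consists of highest weight vectors of weight $j$. The Weyl element $w_t\in G$ of the triple maps $\fn^j$ onto $(\ad t)^j\fn^j$. For the constant point $y=w_to$ this gives
\[
\fn_y=\fn^0\oplus[t,\fn^1]\oplus[t,[t,\fn^2]].
\]
This space contains each component $t_i=-\frac12[t,[t,t_i^+]]\in\fm_i$ of $t$. Hence it contains $[t,\zeta]$, which is nonzero.

If $[t,At]=0$, then $At\in\fn^0$. By \eqref{xi12}, $\xi_1(t)$ is a nonzero element of $\fn_y$. But $\varphi_1=0$, so \eqref{var} gives $\langle\alpha,\xi_1(t)\rangle=0$. This contradicts \eqref{conormal} and proves (a).

If $[t,[t,At]]=0$ and $B(t)=0$, then $At\in\fn^0\oplus\fn^1$. Since $t$ has weight $-2$, we get $2\varphi_2(t)=\langle t,At\rangle=0$. By \eqref{var}, $\langle\alpha,\xi_2(t)\rangle=0$. But $\xi_2(t)=[t,At]$ lies in $[t,\fn^1]\subset\fn_y$, and it is nonzero by (a). This again contradicts \eqref{conormal}.
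\end{proof}

The next lemma is the only place where balls behave differently.

\begin{lemma}\label{cone}
Let $D$ be irreducible, of any dimension, and not a ball of dimension at least two. Let $\chi$ be a one-parameter subgroup of $L$ whose weights on $\fn$ lie in $[-\lambda,\lambda]$, where $\lambda>0$. Suppose that the subspaces $W\subset\fm$ and $U\subset\fn$ of weight $\lambda$ are not both zero. Then the cone
\[
Z=\{(v,w)\in W\times U:\ [v,w]=0\}
\]
satisfies $2\dim Z>\dim W+\dim U$.
\end{lemma}

\begin{proof}
If $W=0$ or $U=0$, then $Z=W\times U$. This covers the case $\dim D=1$, so assume that both are nonzero. Choose a maximal torus of $L$ containing $\chi$, and normalise long roots to have square length $2$. Let $\Delta$ be the set of roots of $\fn$, let $\Delta_\pm\subset\Delta$ consist of the roots of weight $\pm\lambda$, and let $\sigma_\pm$ be the sum of the roots in $\Delta_\pm$. The roots of $U$ and $W$ are $\Delta_+$ and $-\Delta_-$.

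The module $\fn$ is irreducible, and its highest weight is a long root. So the vertices of the convex hull of $\Delta$ are exactly its long roots. The sets $\Delta_\pm$ are cut out by supporting hyperplanes, so each lies in the convex hull of its own long roots. A sum of two elements of $\Delta$ is never a root. Hence for distinct $\beta,\delta\in\Delta$ with $\beta$ long, we have $(\delta,\beta)\in\{0,1\}$, and $\delta-\beta$ is a root exactly when $(\delta,\beta)=1$.

Take long roots $\beta_\pm\in\Delta_\pm$. The orbit of the root vector $e_{-\beta_-}\in W$ under the centraliser of $\chi$ in $L$ has dimension
\[
1+\#\{\delta\in\Delta_-:(\delta,\beta_-)=1\}=(\sigma_-,\beta_-)-1.
\]
The centraliser of this vector in $U$ has dimension $\dim U-(\sigma_+,\beta_-)$. The sum of these two numbers is a lower bound for $\dim Z$. Adding the analogous bound obtained from $e_{\beta_+}\in U$, we get
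\[
2\dim Z\geq\dim W+\dim U-2+(\sigma_+-\sigma_-,\,\beta_+-\beta_-).
\]
It remains to choose $\beta_\pm$ so that the last term exceeds $2$.

If $(\beta_+,\beta_-)=0$ for all choices, then $(\sigma_\pm,\beta_\mp)=0$ by convexity. In this case the last term is at least $4$.

Otherwise choose $(\beta_+,\beta_-)=1$. Then $\varepsilon=\beta_+-\beta_-$ is a long root of $\fl$, of weight $2\lambda$. For $\delta\in\Delta$ we have $(\delta,\varepsilon)\in\{0,\pm1\}$. If $(\delta,\varepsilon)=\pm1$, then $\delta\mp\varepsilon\in\Delta$, which forces $\delta\in\Delta_\pm$. So the last term equals $2\nu$, where $\nu\geq1$ is the rank of $\ad e_\varepsilon$ on $\fn$.

Suppose that $\nu=1$, so that $[e_\varepsilon,\fn]=\CC e_{\beta_+}$. The closed orbit $L[e_{\beta_+}]\subset\mathbb P\fn$ is irreducible, spans $\mathbb P\fn$, and is preserved by $\exp(\CC e_\varepsilon)$. It is therefore a cone with vertex $[e_{\beta_+}]$. A smooth cone is linear, so the orbit is all of $\mathbb P\fn$. Then $D$ has rank one, which was excluded. Hence $\nu\geq2$.
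\end{proof}

\begin{theor}\label{stable}
The $3$-jet of $f$ at a generic point is stable. If no $D_i$ is a ball of dimension at least two, the $2$-jet is already stable.
\end{theor}

\begin{proof}
Take a point at which Proposition~\ref{Bertini} holds. By (a), $A$ is invertible. Suppose that a nontrivial one-parameter subgroup $\chi(\epsilon)$ of $L$ takes $A$ to an invertible limit as $\epsilon\to0$. Then $A$ does not lower $\chi$-weights, and its limit preserves them. So $\fm$ and $\fn=\fm^*$ have the same weights, with the same multiplicities. These weights are symmetric about zero, and the largest one, $\lambda$, is positive. Let $W\subset\fm$ and $U\subset\fn$ be the subspaces of weight $\lambda$. Then $A(W)=U$.

Suppose that $B$ also has a limit, and take $0\neq t\in W$. The vector $B(t)\in\fn$ has only components of weight at least $2\lambda$, and $[t,[t,At]]\in\fm$ has weight $3\lambda$. Both therefore vanish, contrary to (b). This proves the first claim.

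For the second claim, apply Lemma~\ref{cone} to each factor of $D$. The cone of commuting pairs in $W\times U$ is the product of the cones of the factors, so its dimension exceeds $\dim U$. The graph of $A|_W$ is a linear subspace of codimension $\dim U$. It thus meets the cone in a nonzero point, contrary to (a).
\end{proof}

\subsection{The defining system}\label{sec:system}

Let $\fs_q(z)$ be the space of $X\in\fg$ such that all derivatives of orders $1,\dots,q$ of the function $\langle X,\xi_f\rangle$ vanish at $z$. Near a generic point these spaces form vector bundles. Differentiating the defining equations shows that the first derivatives of a section of $\fs_q$ lie in $\fs_{q-1}$.

\begin{prop}\label{rigid}
At a generic point, $\fs_r(z)=0$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{iso}
\fs_{r-1}(z)\cap\fp_z=0.
\end{equation}
Normalise the jet, and let $X\in\fl\oplus\fn$ lie in $\fs_{r-1}$. The equations $\langle X,\xi_1(t)\rangle=0$ and \eqref{xi12} give $X\in\fl$. Then \eqref{xit} gives $\langle X,\xi_j(t)\rangle=\langle[X,t],\nabla\varphi_j(t)\rangle$. So $X$ annihilates $\varphi_2,\dots,\varphi_{r-1}$, and $X=0$ by Theorem~\ref{stable}.

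By \eqref{iso}, $\dim\fs_{r-1}\leq n$. Suppose that $\fs_r\neq0$ generically. In a frame $g$, the space $\Ad(g^{-1})\fs_r$ is the annihilator of $\xi_1,\dots,\xi_r$, so it is defined over $\overline K$. Choose a nonzero $\phi\in\fg(\overline K)$ in it, and put $X=\Ad(g)\phi$. The section $X$ and its $n$ first derivatives lie in $\fs_{r-1}$, so they are linearly dependent. Thus the map $[X]$ to $\mathbb P\fg$ is nowhere an immersion.

By Lemma~\ref{AS}, $[\fg,X]$ lies in the span of $X$ and its first derivatives, hence in $\fs_{r-1}$. Since $[\fn_z,\fg]\subset\fp_z$, equation \eqref{iso} gives $[\fn_z,X]=0$. Then $X\in\fn_z\subset\fp_z$, which contradicts \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $q\geq r$, and let $C_q$ be the closure of the image of $I^{(q)}[f]$. These functions lie in $K$, so $C_q$ is irreducible of dimension at most $n$. By Theorem~\ref{stable}, some dense Zariski open set $C_q^\circ$ consists of values taken at stable jets of $f$. Its preimage $\Sigma_q$ in the jet space has a single $\mathcal G$-orbit over each point, namely the orbit of a jet of $f$. After shrinking $C_q^\circ$, the variety $\Sigma_q$ is irreducible, of dimension $\dim C_q+\dim\mathcal G$.

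Consider the map $(g,z)\mapsto g\cdot j^q_zf$ from a dense open subset of $\mathcal G\times D$ to $\Sigma_q$. Let $(X,a,v)$ lie in the kernel of its differential at $(1,z)$, where $X\in\fg$, $a\in\CC$ and $v\in T_zD$, and where $a=0$ if $\mathcal G=G$. Projecting to $M$ shows that $v$ is determined linearly by $X$. The remaining equations say that $\langle X,\xi_f\rangle+a$ has zero $q$-jet at $z$. For generic $z$, Proposition~\ref{rigid} gives $X=0$, and then $a=0$ and $v=0$. Hence $\dim\Sigma_q\geq n+\dim\mathcal G$, and $\dim C_q=n$.

(ii) The projection $\Sigma_{r+1}\dashrightarrow\Sigma_r$ is dominant and equivariant, and the two varieties have the same dimension. Outside a proper closed invariant subset, it is an \'etale map of smooth varieties. This subset is a union of fibres of $I$, so we can remove it by shrinking $C^\circ=C^\circ_{r+1}$.

On $\Sigma_{r+1}$ all derivatives of order $r+1$ are now locally holomorphic functions of the $r$-jet. By uniqueness for ODEs along lines, a solution is determined by its $(r+1)$-jet at one point. Every point of $\Sigma_{r+1}$ is the jet of a translate of $f$, and this translate is a solution. So the system is involutive and has no other solutions.

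(iii) Let $g\in\Gamma_f$. Then $I[f](gz)=I[f](z)$ on an open set. The map $S\dashrightarrow C$ is generically finite. So a piece of the graph $z'=gz$ projects onto an open piece of an irreducible $n$-dimensional subvariety of $S\times S$. A Zariski open part of this subvariety is a cover of $S$. Continuing the identity $z'=gz$ along its loops, we find that $g\Gamma'g^{-1}\subset\Gamma$ for some subgroup $\Gamma'\subset\Gamma$ of finite index.

Let the bar denote the complex conjugation of $G$ that fixes $G_{\mathbb R}$. Then $g^{-1}\bar g$ centralises $\Gamma'$, so $\bar g=g$ by (F1). Hence $g$ normalises $G_{\mathbb R}$, and $gD$ is a $G_{\mathbb R}$-orbit. It meets $D$, so $gD=D$. Thus $\Gamma_f$ is a closed subgroup of $\Aut(D)$. Its Lie algebra lies in $\fs_r(z)=0$. It is therefore discrete, and contains the lattice $\Gamma$ with finite index.

Finally, suppose that $I[f](z)=I[f](z')\in C^\circ$. Then the $(r+1)$-jets of $f$ at $z$ and $z'$ are $\mathcal G$-equivalent, and the uniqueness in (ii) gives $z'\in\Gamma_fz$. So $\Gamma_f\backslash D\dashrightarrow C$ is generically injective, hence birational.
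\end{proof}

\begin{cor}\label{trdeg}
The form $f$ and its derivatives of order at most $r$ generate a field of transcendence degree $\dim G$ over $\CC(z)$. All higher derivatives are algebraic over this field.
\end{cor}

\begin{proof}
The Zariski closure of the set of $q$-jets of $f$ is $\Gamma$-invariant, hence $G$-invariant. For $q\geq r$ it is thus the closure of $\Sigma_q$, taken for $\mathcal G=G$. Its dimension is $n+\dim G$.
\end{proof}

\subsection{Examples}\label{sec:ex}

Suppose that $f$ solves a $G$-invariant involutive system of finite type of order at most three. Nearby solutions are then determined by their $2$-jets. As $\Gamma_f$ is discrete, the map $g\mapsto j^2_z(f|g)$ is injective near $1\in G$. This fails in the first two examples, so order four cannot be lowered.

\medskip

\noindent\textbf{Example 1: A theta constant of genus two.} The function
\[
\theta=\sum_{a,b\in\mathbb Z}\mathrm e^{\pi i(a^2\tau_{11}+2ab\tau_{12}+b^2\tau_{22})}
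\]
satisfies $\partial_{12}^2\theta=4\partial_{11}\partial_{22}\theta$. Put $f=\theta^{24}$. The Zariski closure of the set of $2$-jets of $f$ is $G$-invariant, and its fibres over $M$ have dimension at most $9$. But $\dim G=10$. So the least order of such a system for $f$ is exactly four.

\medskip

\noindent\textbf{Example 2: Picard modular forms.} For the ball, $L=\mathrm{GL}(n,\CC)$, and the $2$-jet of any form is fixed by a conjugate of $\mathrm{SO}(n,\CC)$. So the least order is four or five for every form on a ball of dimension $n\geq2$.

\medskip

\noindent\textbf{Example 3: Hilbert modular forms.} Let $f$ be a form of classical weights $w_i=2k_i$ on a product of half-planes. Then $L$ is the diagonal torus, and the Hessian of $\varphi_2$ is
\[
A_{ij}=\partial_i\partial_j\log f-\frac{\delta_{ij}}{w_i}(\partial_i\log f)^2.
\]
The condition $[t,At]=0$ means that $t_i\sum_jA_{ij}t_j=0$ for all $i$. So Proposition~\ref{Bertini}(a) says that no principal minor of $(A_{ij})$ vanishes identically. Among the simplest invariants are the ratios $A_{ij}^2/(A_{ii}A_{jj})$. Theorem~\ref{main} gives a fourth-order system for totally real fields of every degree, and also for quaternionic modular forms.

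\section{Differential equations in one variable}\label{sec:one}

Let $f\neq0$ be a modular form of positive integer weight $w$ on the upper half-plane $\mathcal H$, for a lattice $\Gamma\subset\mathrm{PSL}(2,\mathbb R)$. The fourth-order ODE of~\cite{OF} is the algebraic relation between two modular functions $P$ and $Q$. In our normalisation, with $\varphi_j$ now denoting scalar coefficients, they are
\[
P=\frac{9w}{2}\,\frac{\varphi_3^2}{\varphi_2^3},\qquad Q=\frac{6(w+1)}{w}\,\frac{\varphi_4}{\varphi_2^2}+\mathrm{const}.
\]
So they generate the invariants of $G\times\CC^*$ of order at most four. The plane curve $\mathcal C$ parametrised by $(P,Q)$ is reported to be rational in every example of~\cite{OF}, where the reason is left open.

\begin{theor}\label{curve}
The curve $\mathcal C$ is birational to $\Gamma_f\backslash\mathcal H$, where $\Gamma_f$ is the group of $g\in\mathrm{PSL}(2,\mathbb R)$ such that $f|g$ is a constant multiple of $f$.
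\end{theor}

\begin{proof}
Replacing $f$ by $f^2$ changes $(P,Q)$ by an affine transformation, so we may take $w$ even. The proof of Theorem~\ref{main} used only (F1), the rationality of the invariants on $S$, and the conclusions of Theorem~\ref{stable} and Proposition~\ref{rigid}. The first two hold here. We check the last two with $r=3$.

If $\varphi_2\equiv0$, then $(f^{-1/w})''=0$ and $f=(a\tau+b)^{-w}$. Then $\Gamma$ fixes a point of $\mathbb P^1$, contrary to (F1). Every jet with $\varphi_2\neq0$ is stable under $L=\CC^*$.

The span of the values of $\xi_f'$ is nonzero and $\Gamma$-invariant, so it is all of $\mathfrak{sl}_2$. Hence the Wronskian $\det(\xi_f',\xi_f'',\xi_f''')$ is not identically zero. This means that $\fs_3=0$ at a generic point.
\end{proof}

\noindent\textbf{Example 4: Newforms.} Let $f$ be a newform on $\Gamma_0(N)$, with $N$ squarefree. Then $\Gamma_f$ contains $\Gamma_0(N)$ and all Atkin--Lehner involutions. The group they generate is a maximal discrete subgroup of $\mathrm{PSL}(2,\mathbb R)$~\cite{Helling}. So $\mathcal C$ is birational to the full Atkin--Lehner quotient $X_0^*(N)$, whatever the weight of $f$.

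This quotient has genus zero for $N=11,14,15,17$, which explains the rationality found in~\cite{OF} at these levels. For $N=37$ it has genus one. Hence $\mathcal C$ is not rational at level $37$, contrary to the statement in~\cite{OF}.

\section{Concluding remarks}

\begin{itemize}
\item For domains with a ball factor of dimension at least two, we do not know whether order five is ever needed.

\item The stabiliser of $f$ can be larger than the given lattice, as it is whenever $f$ is viewed as a form on a proper subgroup. The clause of the conjecture concerning the stabiliser must therefore be read as in Theorem~\ref{main}(iii).

\item Vector-valued forms, weight zero and non-semisimple groups such as the Jacobi group are not covered. Our normal form needs $\ad\zeta$ to be invertible on $\fn$, and Lemma~\ref{AS} uses the semisimplicity of $G$.
\end{itemize}

\end{document}
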